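# Optimal sample complexity of learning polynomial Markov random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a density on $\mathbb R^p$ proportional to $e^{-H}$, where $H$ is an unknown polynomial of degree at most $D$. Markov random fields with discrete or bounded variables can be learned efficiently from $O(\log p)$ observations. For polynomial fields with unbounded support, the best available guarantee for structure recovery requires more than $p^{2D+1}$ observations, and the optimal sample size is an open question. We assume that the coefficients attached to each variable have $\ell_1$ norm at most $\Lambda$ and that each coordinate has a bounded moment of fixed order. We give a polynomial-time procedure that recovers the structure from $O(\Lambda^{D+2}\varepsilon^{-2}\log p)$ observations, where $\varepsilon$ is the minimal interaction strength. If each variable appears in a bounded number of monomials, the minimax sample size is of exact order $\Lambda^{D}\varepsilon^{-2}\log p$, and an iterated version of the procedure attains it. This version also estimates all the coefficients at the minimax rate without knowing the sparsity. No incoherence, eigenvalue, convexity or mixing condition is needed.

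**Keywords:** Markov random field, exponential family, score matching, structure learning, debiasing, minimax rate.

## 1 Introduction

This paper deals with random vectors $X=(X_1,\dots,X_p)$ whose log-density is a polynomial. Given $n$ independent copies of $X$, we want to find which variables interact and how strongly. Degree two gives Gaussian graphical models. Higher degrees give the lattice $\varphi^4$ field and other multimodal energy-based models.

Existing guarantees for non-Gaussian fields are mainly of two kinds. The first kind assumes only a bound on the strength of the interactions. For discrete variables, Bresler [2], Hamilton *et al.* [6], Klivans and Meka [9] and Vuffray *et al.* [22] give efficient algorithms using $O(\log p)$ observations. Shah *et al.* [19] treat pairwise fields with bounded continuous variables. Their bound is exponential in the size of the domain, so it does not extend to $\mathbb R^p$.

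The second kind allows unbounded variables. It includes penalized nodewise regression (Yang *et al.* [23]) and penalized score matching (Lin *et al.* [12]). These analyses assume incoherence or eigenvalue conditions on an information matrix, and such conditions are difficult to check from the model.

For polynomial energies on $\mathbb R^p$, Ren *et al.* [17] proposed an estimator without a sample complexity analysis. Pabbaraju *et al.* [16], building on Koehler *et al.* [10], bounded the asymptotic variance of score matching by a polynomial in $p$. Smedira *et al.* [20] recently obtained the first finite-sample bounds. Their sample size for structure recovery is proportional to $p^{2D+1}\varepsilon^{-4}$. They point out that the information-theoretic limits for these families are unknown, and they ask for a lower bound and for a comparison with their rates.

We answer this question. The result is of interest for two reasons.

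- To our knowledge, it is the first guarantee with logarithmic dependence on $p$ for general polynomial fields with unbounded support.
- For fields of bounded sparsity, it determines the sample size up to a factor depending only on $D$ and on the sparsity.

The rest of the introduction describes the model, the method and the bounds.

### 1.1 Polynomial fields

Fix an even integer $D\ge2$. The law $P$ of $X$ has density proportional to $e^{-H}$, where
$$H(x)=\sum_{1\le|\alpha|\le D}\theta_\alpha x^\alpha$$
and $e^{-H}$ is integrable. We write $h_i=\partial_iH$. For a polynomial $f$, let $|f|_1$ be the sum of the absolute values of its coefficients. Given $\Lambda\ge1$, we consider the assumptions
$$(\mathbb H_1):\ \max_i|h_i|_1\le\Lambda,\qquad\qquad(\mathbb H_2):\ \max_i\mathbb E\big[X_i^{4D^2}\big]\le1 .$$
The value 1 in $(\mathbb H_2)$ is a choice of units (see Section 5). The class of energies satisfying both assumptions is $\mathcal P(\Lambda)$. Its subclass $\mathcal P(\Lambda,s)$ consists of those in which each variable appears in at most $s$ monomials.

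Let $S(\alpha)=\{i:\alpha_i\ge1\}$. As in [20], the *structure* $\mathcal S(H)$ is the collection of inclusion-maximal sets among $\{S(\alpha):\theta_\alpha\ne0\}$. It determines the conditional independence graph: two nodes are adjacent when they belong to a common member of $\mathcal S(H)$.

We call $\alpha$ *uncovered* if $\theta_\beta=0$ for every $\beta\ge\alpha$ with $\beta\neq\alpha$. The uncovered indices with $\theta_\alpha\neq0$ are the maximal monomials of [9]. We say that $H$ is *$\varepsilon$-separated* if every member of $\mathcal S(H)$ equals $S(\alpha)$ for some uncovered $\alpha$ with $|\theta_\alpha|\ge\varepsilon$.

### 1.2 Conditional regression and debiasing

Following Besag [1], we avoid the partition function by working with the law of one variable given the others. This law is determined by $h_i$. Integration by parts gives
$$\mathbb E[h_i\psi-\partial_i\psi]=0\tag{1}$$
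for suitable test functions $\psi$. These are the normal equations of Hyvärinen's score matching criterion [7].

Solving their empirical version over an $\ell_1$ ball gives a pilot estimator $\hat h_i$ whose *squared* $L^2(P)$ error is of order $\sqrt{\log p/n}$. Reading coefficients directly from this pilot would give errors of order $(\log p/n)^{1/4}$. We therefore use it to build, for each monomial, a statistic whose bias is bilinear in the pilot errors and their derivatives. A Bernstein–Markov inequality for $P$ controls these derivatives. The bias then has the same order in $n$ and $p$ as the sampling error.

### 1.3 Risk bounds and adaptation

The table gives sample sizes for recovering the structure of an $\varepsilon$-separated field with probability $1-\delta$, for $\varepsilon\le1$. Factors depending only on $D$ are omitted.

| Result | Class | Sample size |
|---|---|---|
| Smedira *et al.* [20] | $(\mathbb H_1)$ and a tail bound on $\max_i\lvert X_i\rvert$ | $p^{2D+1}\Lambda^{O(D^2w)}\varepsilon^{-4}\delta^{-1}$ |
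| Corollary 3.3 | $\mathcal P(\Lambda)$ | $\Lambda^{D+2}\varepsilon^{-2}\log(p/\delta)$ |
| Corollary 3.3 | $\mathcal P(\Lambda,s)$ | $\Lambda^{D}(\varepsilon^{-2}+s^2)\log(p/\delta)$ |
| Proposition 6.1 (lower bound) | $\mathcal P(\Lambda,3)$ | $\Lambda^{D}\varepsilon^{-2}\log(p/\delta)$ |

Here $w\le D$ is the largest number of variables in a monomial. Section 5 explains how the parameters of [20] translate into ours.

Section 2 defines the procedure and Section 3 states the upper bounds. Section 4 analyzes the bias, and Section 5 comments on the assumptions. The lower bounds are in Section 6. Section 7 is a discussion, and Section 8 contains the proofs.

### 1.4 Some notations

The letters $L,L_1,\dots,c,c_0,\dots$ denote positive constants depending only on $D$. Those without a subscript may change between occurrences. Multi-indices are ordered coordinatewise, and $\|\cdot\|_k$ is the norm of $L^k(P)$. We assume $p\ge2$ and $0<\delta\le1/2$, and we set
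$$\rho=\sqrt{\frac{\log(p/\delta)}n},\qquad\rho_b=\Big(1+\frac{b^2}\Lambda\Big)\rho .$$
Under $(\mathbb H_2)$, the Hölder and Minkowski inequalities give
$$\|f\|_k\le|f|_1\quad\text{for every polynomial }f\text{ with }k\deg f\le4D^2.\tag{2}$$

## 2 Estimation procedure

### 2.1 The basic step

The inputs are $n$ observations, a level $\delta$, a radius $0<b\le\Lambda$, and polynomials $g_1,\dots,g_p$ of degree at most $D-1$. The step is intended for initial guesses satisfying $|g_i-h_i|_1\le b$.

Split the sample in two halves. Cut each half into $V=\lceil8\log(4p^{4D}/\delta)\rceil$ blocks of equal size, discarding any remainder. For a function $F$, let $\hat m_1(F)$ be a median of the block averages of $F$ in the first half. Define $\hat m_2(F)$ in the same way on the second half.

**Pilot.** Let $\nu=D(D-2)$ and
$$\Psi=\{x^\gamma(1+x_l^\nu):\ |\gamma|\le D-1,\ 1\le l\le p\}.$$
For each $i$, let $\hat u_i$ minimize
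$$\max_{\psi\in\Psi}\Big|\hat m_1(g_i\psi-\partial_i\psi)+\sum_{|\beta|\le D-1}u_\beta\,\hat m_1(x^\beta\psi)\Big|\tag{3}$$
over the polynomials $u=\sum_{|\beta|\le D-1} u_\beta x^\beta$ with $|u|_1\le b$. This is a linear program. Set $\hat h_i=g_i+\hat u_i$. The factors $1+x_l^\nu$ force the pilot to be accurate even where some coordinates are large.

**Debiasing.** For a smooth function $F$, let $A_jF=\hat h_jF-\partial_jF$. Fix $\alpha$ with $1\le r=|\alpha|\le D$, and write $x^\alpha=x_{i_1}\cdots x_{i_r}$ with $i_1\le\dots\le i_r$. Define
$$\chi_\alpha=\exp\Big(-\frac1\Lambda\sum_{j\in S(\alpha)}\hat h_j^2\Big),\qquad T_\alpha=\chi_\alpha\,\partial_{i_2}\cdots\partial_{i_r}\hat h_{i_1}-A_{i_1}\cdots A_{i_r}\chi_\alpha,\tag{4}$$
and
$$\hat\kappa_\alpha=\frac{\hat m_2(T_\alpha)}{\alpha!\,\hat m_2(\chi_\alpha)}.$$
The target of $\hat\kappa_\alpha$ is
$$\kappa_\alpha=\frac{\mathbb E[\chi_\alpha\partial^\alpha H]}{\alpha!\,\mathbb E\chi_\alpha}=\sum_{\beta\ge\alpha}M_{\alpha\beta}\theta_\beta,\qquad M_{\alpha\beta}=\binom\beta\alpha\frac{\mathbb E[\chi_\alpha X^{\beta-\alpha}]}{\mathbb E\chi_\alpha}.\tag{5}$$
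Expectations are taken with the pilot held fixed. Since $M_{\alpha\alpha}=1$, we have
$$\kappa_\alpha=\theta_\alpha\quad\text{for every uncovered }\alpha,\tag{6}$$
whatever the pilot.

**Reconstruction.** For $\alpha\le\beta$, define $\hat M_{\alpha\beta}$ by replacing $\mathbb E$ with $\hat m_2$ in (5). The other entries of $M$ and $\hat M$ are zero, so both matrices are unitriangular. With $L_1$ the constant of Proposition 4.3 below, set
$$\bar\kappa_\alpha=\hat\kappa_\alpha\,\mathbf 1\{|\hat\kappa_\alpha|>L_1\Lambda^{D/2}\rho_b\},\qquad\hat\theta=\hat M^{-1}\bar\kappa,\qquad\hat H=\sum_\alpha\hat\theta_\alpha x^\alpha .$$

### 2.2 Direct and iterated estimators

The *direct estimator* $\hat\kappa$ is the output of one step with $g_i=0$ and $b=\Lambda$.

For the *iterated estimator*, let $K=\lceil\frac12\log_2\Lambda\rceil$ and $b_k=2^{-k}\Lambda$. We run steps $k=0,\dots,K$ on disjoint subsamples.

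- Step $k$ uses the radius $b_k$.
- Its initial guesses are zero if $k=0$. Otherwise they are the partial derivatives of the energy returned by step $k-1$.
- For $k<K$, it uses $n_k=\lfloor2^{-k-2}n\rfloor$ observations and the level $\delta_k=2^{-k-2}\delta$.
- Step $K$ uses all the remaining observations and the level $\delta/2$.

The outputs of step $K$ are denoted by $\tilde\kappa$ and $\tilde H$.

## 3 Main results

**Theorem 3.1.** *Let $H\in\mathcal P(\Lambda)$ and $n\ge L\Lambda^2\log(p/\delta)$. With probability at least $1-\delta$, the direct estimator satisfies*
$$|\hat\kappa_\alpha-\theta_\alpha|\le L\,\Lambda^{1+|\alpha|/2}\sqrt{\frac{\log(p/\delta)}n}$$
*for all uncovered $\alpha$.*

**Theorem 3.2.** *Let $H\in\mathcal P(\Lambda,s)$ and $n\ge Ls^2\Lambda^D\log(p/\delta)$. With probability at least $1-\delta$, the iterated estimator satisfies*
$$|\tilde\kappa_\alpha-\theta_\alpha|\le L\,\Lambda^{|\alpha|/2}\sqrt{\frac{\log(p/\delta)}n}$$
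*for all uncovered $\alpha$, and*
$$\max_i|\partial_i\tilde H-\partial_iH|_1\le L\,s\,\Lambda^{D/2}\sqrt{\frac{\log(p/\delta)}n}.\tag{7}$$

Both theorems are proved in Section 8.3.

**Remark 1.** Theorem 3.1 allows every coefficient of $H$ to be nonzero and still has the rate $n^{-1/2}$. Under an $\ell_1$ constraint alone, the bounds of [9, 22] for discrete fields and of [20] for polynomial fields have the rate $n^{-1/4}$.

**Remark 2.** Bound (7) covers all the coefficients, including those of non-maximal monomials. The estimator does not use $s$.

**Remark 3.** A step solves $p$ linear programs of size $p^{O(D)}$. It also performs $np^{O(D)}$ arithmetic operations, comparisons and evaluations of the exponential. It never samples from a model or computes a normalizing constant.

Given $\varepsilon$, let $\hat{\mathcal S}$ be the collection of inclusion-maximal sets among $\{S(\alpha):|\hat\kappa_\alpha|>\varepsilon/2\}$. Define $\tilde{\mathcal S}$ from $\tilde\kappa$ in the same way.

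**Corollary 3.3.** *Let $H$ be $\varepsilon$-separated, with $0<\varepsilon\le1$.*

1. *If $H\in\mathcal P(\Lambda)$ and $n\ge L\Lambda^{D+2}\varepsilon^{-2}\log(p/\delta)$, then $\hat{\mathcal S}=\mathcal S(H)$ with probability at least $1-\delta$.*
2. *If $H\in\mathcal P(\Lambda,s)$ and $n\ge L\Lambda^{D}(\varepsilon^{-2}+s^2)\log(p/\delta)$, then $\tilde{\mathcal S}=\mathcal S(H)$ with probability at least $1-\delta$.*

*Proof.* By the theorems, all uncovered coefficients are estimated within $\varepsilon/3$. Separation then implies that each member of $\mathcal S(H)$ is the support of an index passing the threshold.

Conversely, suppose that $S(\alpha)$ is contained in no member of $\mathcal S(H)$. Then $\theta_\beta=0$ for all $\beta\ge\alpha$. So $\alpha$ is uncovered with $\theta_\alpha=0$, and it does not pass the threshold. The two collections therefore have the same maximal sets. ∎

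## 4 Bias and risk of one step

### 4.1 Bias decomposition

Let $q_j=\hat h_j-h_j$ be the pilot errors. For $\alpha$ as in (4), put
$$\varphi_r=\chi_\alpha,\qquad\varphi_{k-1}=A_{i_k}\varphi_k,\qquad f_1=q_{i_1},\qquad f_k=\partial_{i_k}f_{k-1}.$$

**Lemma 4.1.** *Let $H\in\mathcal P(\Lambda)$ and $\max_j|\hat h_j|_1\le3\Lambda$. Then*
$$\mathbb ET_\alpha=\mathbb E[\chi_\alpha\partial^\alpha H]-\sum_{k=2}^r\mathbb E[q_{i_k}f_{k-1}\varphi_k].\tag{8}$$

For illustration, take $x^\alpha=x_1x_2$ and replace $\chi_\alpha$ by 1. The statistic becomes $\partial_2\hat h_1+\partial_1\hat h_2-\hat h_1\hat h_2$, and its mean is $\mathbb E[\partial_1\partial_2H]-\mathbb E[q_1q_2]$.

Two difficulties appear at higher orders. The functions $\varphi_k$ contain products of the $\hat h_j$, which may be large. The weight $\chi_\alpha$ controls these products. In addition, the functions $f_k$ are derivatives of a pilot error, whereas the pilot is only known to be accurate in weighted $L^2$ norms. The next inequality handles this second point.

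**Lemma 4.2 (Bernstein–Markov inequality).** *Let $S$ be a set of at most $D$ coordinates and let $\Omega\ge1$ be a continuous function on $\mathbb R^p$. Assume that $\Omega(y)\le2^D\Omega(x)$ whenever $\max_l|x_l-y_l|\le1$, and that $|\partial_j\partial_kH|\le L_0\Lambda\Omega$ for $j,k\in S$. Let $q$ be a polynomial of degree at most $D$. Then, for $S(\gamma)\subset S$, $|\gamma|\le D$ and $0\le m\le D$,*
$$\mathbb E[(\partial^\gamma q)^2\Omega^m]\le L\,\Lambda^{|\gamma|}\,\mathbb E[q^2\Omega^{m+|\gamma|}].$$

Each derivative thus costs a factor $\sqrt\Lambda$ in norm. Only an upper bound on the curvature of $H$ is used, so the inequality applies to multimodal laws. Weighted inequalities of this type are classical in one variable [11].

### 4.2 Risk of the basic step

**Proposition 4.3.** *There exist $c_0,L_1,L_2$ with the following property. Let $H\in\mathcal P(\Lambda)$, $\max_i|g_i-h_i|_1\le b\le\Lambda$ and $\rho_b\le c_0$. With probability at least $1-\delta$,*
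$$|\hat\kappa_\alpha-\kappa_\alpha|\le L_1\Lambda^{|\alpha|/2}\rho_b\quad\text{for all }\alpha.\tag{9}$$
*If $H\in\mathcal P(\Lambda,s)$, then on the same event*
$$\max_i|\partial_i\hat H-h_i|_1\le L_2\,s\,\Lambda^{D/2}\rho_b.\tag{10}$$

The factor $1+b^2/\Lambda$ in $\rho_b$ is the cost of the initial uncertainty. It is at most 2 once $b\le\sqrt\Lambda$, which is the radius reached by the iterated estimator.

## 5 Comments on the assumptions

**Units.** Suppose that $\max_i|h_i|_1\le B$ and $\max_i\|X_i\|_{4D^2}\le R$, with $B,R\ge1$. The vector $X/R$ has energy $H(Rx)$, which belongs to $\mathcal P(BR^D)$. This change preserves the structure, the sparsity and $\varepsilon$-separation. Our results therefore apply with $\Lambda=BR^D$.

**The assumptions of [20].** Smedira *et al.* bound by $B$ the $\ell_1$ norm of the coefficients attached to each variable. They also assume that
$$\mathbb P\big(\max_i|X_i|>u\big)\le\exp(-ku^{D-1})\quad\text{for }u\ge C_t,$$
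where $C_t\ge1$ and $kC_t^{D-1}\ge\log2$. This implies $\mathbb P(|X_i|>vC_t)\le2^{-v}$ for $v\ge1$, hence $\|X_i\|_{4D^2}\le LC_t$. After rescaling, their models belong to $\mathcal P(\Lambda)$ with $\Lambda=LBC_t^D$. Their constant $(DBC_t^D)^{O(D^2w)}$ is the factor $\Lambda^{O(D^2w)}$ in our table.

They also bound from below every nonzero coefficient whose support belongs to $\mathcal S(H)$. This implies our separation condition, because a nonzero monomial of highest degree with such a support is uncovered.

**Confining potentials.** Assumption $(\mathbb H_2)$ concerns one coordinate at a time. It holds at a scale independent of $p$ for energies with a confining base measure, such as those studied in [16].

**Proposition 5.1.** *Let $H=\sum_ix_i^D+G$, where $\deg G\le D-1$ and $\max_i|\partial_iG|_1\le B$. Then $\max_i\|X_i\|_{4D^2}\le4D+B/D$.*

*Proof.* All moments are finite, because $\sum_ix_i^D$ dominates $G$ at infinity. Put $m=4D^2$, and let $R=\max_j\|X_j\|_m$ be attained at $i$. We may assume $R\ge1$. Apply (1) with $\psi=x_i^{m-D+1}$. Hölder's inequality gives
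$$DR^m\le mR^{m-D}+BR^{m-1}\le(m+B)R^{m-1}.\qquad∎$$

For fixed $B$, $D$ and $\varepsilon$, these models are therefore learned from $O(\log p)$ observations with no assumption beyond separation. This covers $\varphi^4$ fields on unknown graphs of bounded degree at any fixed temperature.

**A scale assumption is necessary.** For Gaussian fields, sparsity and normalized edge strength alone bound the sample size [15]. This fails in degree four.

**Example 5.2.** For $R\ge1$ and $e\in\{0,1\}$, consider on $\mathbb R^3$
$$H_e=x_1^2/R-2x_1+(1+x_1^2)(x_2^2+x_3^2)+e\,x_2x_3.$$
Both energies are 1-separated and satisfy $\max_i|h_i|_1\le8$. Their structures differ. The density of $X_1$ is proportional to
$$\exp\big(-(x_1-R)^2/R\big)\,\big(4(1+x_1^2)^2-e^2\big)^{-1/2},$$
so $\mathbb P(X_1<R/2)\to0$ under both laws as $R\to\infty$. On $\{x_1\ge R/2\}$, the ratio of these two expressions tends to 1 uniformly. On the same set, the total variation distance between the two Gaussian conditional laws of $(X_2,X_3)$ tends to 0 uniformly. The distance between the two joint laws thus tends to 0, and no sample size suffices for all $R$.

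## 6 Minimax rates

In this section $\Lambda\ge\Lambda_0$ and $p\ge p_0$, where $\Lambda_0$ and $p_0$ depend only on $D$. The lower bounds apply to all estimators, whatever their computational cost.

### 6.1 Structure recovery

**Proposition 6.1.** *Let $0<\varepsilon\le1$ and $\delta\le1/8$. Suppose that an estimator recovers $\mathcal S(H)$ with probability at least $1-\delta$ for every $\varepsilon$-separated $H\in\mathcal P(\Lambda,3)$. Then*
$$n\ge c\,\Lambda^D\varepsilon^{-2}\log(p/\delta).$$

Together with Corollary 3.3, this gives the minimax sample size.

**Corollary 6.2.** *Let $s\ge3$, $0<\varepsilon\le1$ and $\delta\le1/8$. The smallest sample size $n^*$ allowing structure recovery with probability $1-\delta$ over the $\varepsilon$-separated members of $\mathcal P(\Lambda,s)$ satisfies*
$$c\,\frac{\Lambda^D}{\varepsilon^2}\log\frac p\delta\ \le\ n^*\ \le\ L\min\{1+s^2\varepsilon^2,\ \Lambda^2\}\,\frac{\Lambda^D}{\varepsilon^2}\log\frac p\delta .$$

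The bounds have the same order in three cases: when $s$ is bounded, when $\varepsilon\le1/s$, and when $\Lambda$ is bounded.

### 6.2 Adapting to unknown sparsity

**Proposition 6.3.** *Let $3\le s\le\sqrt p$ and $n\ge s^2\Lambda^D\log p$. For every estimator $\hat H$, there is $H\in\mathcal P(\Lambda,s)$ such that, with probability at least $1/2$,*
$$\max_i|\partial_i\hat H-\partial_iH|_1\ge c\,s\,\Lambda^{D/2}\sqrt{\frac{\log p}n}.$$

At a fixed confidence level, the rate (7) is thus optimal jointly in $s$, $\Lambda$, $p$ and $n$ in this range. The estimator $\tilde H$ attains it simultaneously for all such $s$ satisfying the sample size condition of Theorem 3.2.

## 7 Discussion

### 7.1 Comparison with other debiased methods

Several ingredients of the procedure are known. The program (3) is of the type introduced by Candès and Tao [4] and applied to precision matrices by Cai *et al.* [3]. Median-of-means estimators are surveyed in [13]. With the true $h_j$ and the weight 1, the function $A_{i_1}\cdots A_{i_r}1$ is a higher-order score in the sense of Janzamin *et al.* [8].

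A bias equal to a product of pilot errors is the principle behind double machine learning [5] and behind the Gaussian results of Ren *et al.* [18]. Yu *et al.* [24] debias score matching for pairwise graphical models, under sparsity and eigenvalue conditions that include sparsity of the correction direction. In our procedure the correction is an explicit function of the pilot. Identity (8) and Lemma 4.2 then make any condition on an information matrix or its inverse unnecessary.

### 7.2 Concluding remarks

The polynomial dependence on $p$ in earlier bounds can be replaced by $\log p$. The optimal dependence on $p$, $\varepsilon$ and $\delta$ holds on the whole class $\mathcal P(\Lambda)$.

Two points remain open. Without sparsity, our upper and lower bounds differ by a factor $\Lambda^2$. We have also made no attempt to optimize the dependence on $D$ or the moment order $4D^2$.

### 7.3 Possible extensions

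Identity (8) holds for any smooth energy under suitable integrability. Lemma 4.2 relies on the equivalence of norms for polynomials on a cube. It would be interesting to find other dictionaries with a comparable local property. A data-driven choice of $\Lambda$ would also be useful in practice.

## 8 Proofs

### 8.1 A Bernstein–Markov inequality

*Proof of Lemma 4.2.* Fix the coordinates outside $S$ and work in $\mathbb R^d$, where $d=|S|$. Put $\tau(x)=(\Lambda\Omega(x))^{-1/2}\le1$. Let $Q(x)$ be the cube of side $\tau(x)$ that has a vertex at $x$ and extends along coordinate $j$ in the direction $-\operatorname{sign}h_j(x)$, with $\operatorname{sign}0=1$.

For $y\in Q(x)$, the linear term in the Taylor expansion of $H(y)$ at $x$ is nonpositive. Hence
$$H(y)-H(x)\le\tfrac12d^2\tau(x)^2\,L_0\Lambda\,2^D\Omega(x)\le L.$$
Moreover, $\Omega(x)$ and $\Omega(y)$ agree within a factor $2^D$, so $\tau(x)$ and $\tau(y)$ agree within a factor $2^{D/2}$.

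The polynomials of degree at most $D$ on $[0,1]^d$ form a finite-dimensional space. On this space, the linear functional $q\mapsto\partial^\gamma q(0)$ is bounded by a constant times the Lebesgue $L^2$ norm. Translating, reflecting and rescaling gives
$$(\partial^\gamma q(x))^2\le L\,\tau(x)^{-2|\gamma|-d}\int_{Q(x)}q(y)^2\,dy.$$
Combining these facts, we obtain
$$(\partial^\gamma q(x))^2\Omega(x)^me^{-H(x)}\le L\int\mathbf 1\Big\{\max_j|x_j-y_j|\le2^{D/2}\tau(y)\Big\}\,\tau(y)^{-2|\gamma|-d}\,\Omega(y)^mq(y)^2e^{-H(y)}\,dy.$$
Integrate in $x$ and apply Tonelli's theorem. The indicator contributes at most $L\tau(y)^d$, and $\tau(y)^{-2|\gamma|}=(\Lambda\Omega(y))^{|\gamma|}$. Integrating the remaining coordinates finishes the proof. ∎

### 8.2 Proofs of the one-step bounds

We first construct the function $\Omega$.

**Lemma 8.1.** *Let $H\in\mathcal P(\Lambda)$ and $\max_j|\hat h_j|_1\le3\Lambda$. For each $\alpha$, there is a probability vector $\pi$ such that*
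$$\Omega(x)=\sum_l\pi_l(1+|x_l|)^D$$
*has the following properties.*

1. *$|\partial^\gamma h_j|+|\partial^\gamma\hat h_j|\le L\Lambda\Omega$ for all $\gamma$ and all $j\in S(\alpha)$.*
2. *$\Omega$ satisfies the assumptions of Lemma 4.2 with $S=S(\alpha)$.*
3. *$\mathbb E\Omega^{2D}\le L$ and $\Omega^{D-2}\le L\sum_l\pi_l(1+x_l^\nu)$.*
4. *$|\varphi_k|\le L(\sqrt\Lambda\,\Omega)^{r-k}$ and $|\partial_j\varphi_k|\le L(\sqrt\Lambda\,\Omega)^{r-k+1}$ for $0\le k\le r$ and $j\in S(\alpha)$.*

*Proof.* For $1\le|\beta|\le D$ and any $\gamma$,
$$|\partial^\gamma x^\beta|\le D!\sum_{l\in S(\beta)}(1+|x_l|)^D.$$
For $\beta=0$, use the bound $(1+|x_1|)^D$. Apply this to the monomials of the at most $2D$ polynomials $h_j,\hat h_j$ with $j\in S(\alpha)$. Summing gives a common bound $\sum_la_l(1+|x_l|)^D$ for all their derivatives, with $a_l\ge0$ and $\sum_la_l\le L\Lambda$. Normalizing $(a_l)$ proves the first property.

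The second property follows from the first and from $1+|y_l|\le2(1+|x_l|)$ when $|x_l-y_l|\le1$. The third follows from Jensen's inequality and $(\mathbb H_2)$, since $\nu$ is even.

For the fourth, put $v_j=\hat h_j/\sqrt\Lambda$ and $\bar\partial_j=\partial_j/\sqrt\Lambda$. Then
$$A_j=\sqrt\Lambda\,(v_j-\bar\partial_j),\qquad\chi_\alpha=\exp\Big(-\sum_{j\in S(\alpha)}v_j^2\Big).$$
The first property gives $|\bar\partial^\gamma v_j|\le L\Omega$ for $|\gamma|\ge1$.

Apply to $\chi_\alpha$ any $m\le D+1$ operations, each of which is a multiplication by some $v_j$ or a differentiation $\bar\partial_j$. By induction, the result is $\chi_\alpha$ times a sum of at most $L$ terms with bounded coefficients. Each term is a product of at most $m$ factors $v_j$ and at most $m$ factors $\bar\partial^\gamma v_j$ with $|\gamma|\ge1$. The product of $\chi_\alpha$ with the factors of the first kind is bounded by $L$. The result is therefore bounded by $L\Omega^m$. ∎

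*Proof of Lemma 4.1.* By Lemma A.1, $\mathbb E[A_jF]=\mathbb E[q_jF]$. We use this for $F=\varphi_1$ and for $F=f_{k-1}\varphi_k$ with $k\ge2$. In these cases, Lemma 8.1 bounds $F$, $\partial_jF$, $h_jF$ and $\hat h_jF$ by a multiple of $\Omega^{D+1}$, which is integrable.

First, $\mathbb E\varphi_0=\mathbb E[f_1\varphi_1]$. Next, $fA_j\varphi=A_j(f\varphi)+\varphi\,\partial_jf$, so for $2\le k\le r$,
$$\mathbb E[f_{k-1}\varphi_{k-1}]=\mathbb E[q_{i_k}f_{k-1}\varphi_k]+\mathbb E[f_k\varphi_k].$$
Summing over $k$ gives
$$\mathbb E\varphi_0=\mathbb E[f_r\chi_\alpha]+\sum_{k=2}^r\mathbb E[q_{i_k}f_{k-1}\varphi_k].$$
Since $T_\alpha=\chi_\alpha(\partial^\alpha H+f_r)-\varphi_0$, this is (8). ∎

*Proof of Proposition 4.3.* Each half of the sample is used to estimate at most $2p^{4D}$ expectations. The functions used on the second half are fixed given the first half. We have $V\le L\log(p/\delta)$, and $n\ge4V$ if $c_0$ is small enough. By Lemma A.2 and a union bound, with probability at least $1-\delta$,
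$$|\hat m_a(F)-\mathbb EF|\le L\|F\|_2\,\rho\qquad(a=1,2)\tag{11}$$
for all the functions $F$ used by the procedure. We work on this event.

*Step 1: the pilot.* Apply (1) with $\psi=h_i^3$, and then (2). This gives
$$\|h_i\|_4^4=3\mathbb E[h_i^2\partial_ih_i]\le3\|h_i\|_4^2\,\|\partial_ih_i\|_2,\qquad\text{so that}\qquad\|h_i\|_4^2\le3D\Lambda.\tag{12}$$
Consequently, $\|g_i\|_4\le\sqrt{3D\Lambda}+b$. The members of $\Psi$ have degree at most $D^2-D-1$. For $\psi\in\Psi$ and $|\beta|\le D-1$, (2) yields
$$\|g_i\psi-\partial_i\psi\|_2\le L(\sqrt\Lambda+b),\qquad\|x^\beta\psi\|_2\le2.$$
By (1) and (11), the expression inside the absolute value in (3) is within $\zeta=L(\sqrt\Lambda+b)\rho$ of $\mathbb E[(g_i+u-h_i)\psi]$. This holds uniformly over $|u|_1\le b$ and $\psi\in\Psi$.

The polynomial $u=h_i-g_i$ is feasible, and its criterion is at most $\zeta$. Hence $|\mathbb E[q_i\psi]|\le2\zeta$ for all $\psi\in\Psi$. Moreover $|q_i|_1\le2b$. Expanding one factor $q_i$ into monomials gives
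$$\mathbb E[q_i^2(1+X_l^\nu)]\le4b\zeta\le L\Lambda\rho_b\qquad\text{for all }i,l.\tag{13}$$
Since $|\hat h_i|_1\le\Lambda+2b\le3\Lambda$, Lemmas 4.1 and 8.1 apply.

*Step 2: the bias.* Fix $\alpha$, and let $\Omega$ be given by Lemma 8.1. Averaging (13) over $l$ with the weights $\pi_l$ gives
$$\mathbb E[q_j^2\Omega^{D-2}]\le L\Lambda\rho_b\qquad\text{for all }j.$$
For $2\le k\le r$, the function $f_{k-1}$ is a derivative of $q_{i_1}$ of order $k-2$. By Lemma 4.2,
$$\mathbb E[f_{k-1}^2\Omega^{r-k}]\le L\Lambda^{k-2}\,\mathbb E[q_{i_1}^2\Omega^{r-2}]\le L\Lambda^{k-1}\rho_b.$$
The bound on $\varphi_k$ and the Cauchy–Schwarz inequality now give
$$|\mathbb E[q_{i_k}f_{k-1}\varphi_k]|\le L\Lambda^{(r-k)/2}(\Lambda\rho_b)^{1/2}(\Lambda^{k-1}\rho_b)^{1/2}=L\Lambda^{r/2}\rho_b.$$
By (8),
$$|\mathbb ET_\alpha-\mathbb E[\chi_\alpha\partial^\alpha H]|\le L\Lambda^{r/2}\rho_b.\tag{14}$$

*Step 3: the fluctuations.* The first term of $T_\alpha$ in (4) is bounded by $L\Lambda\Omega$ if $r\ge2$, and by $\sqrt\Lambda$ if $r=1$. Hence $|T_\alpha|\le L\Lambda^{r/2}\Omega^r$ and $\|T_\alpha\|_2\le L\Lambda^{r/2}$. Together with (11) and (14), this gives
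$$|\hat m_2(T_\alpha)-\mathbb E[\chi_\alpha\partial^\alpha H]|\le L\Lambda^{r/2}\rho_b.$$
We also have $|\mathbb E[\chi_\alpha\partial^\alpha H]|\le L\Lambda^{r/2}$. This follows from (2) for $r\ge2$ and from (12) for $r=1$.

Take $c_0\le1$. Then (12) and (13) give $\mathbb E\hat h_j^2\le L\Lambda$, so $\mathbb E\chi_\alpha\ge c_1$ by Jensen's inequality. By (11), $|\hat m_2(\chi_\alpha)-\mathbb E\chi_\alpha|\le L\rho$, which is at most $c_1/2$ for $c_0$ small enough. Taking the ratio proves (9).

Since $\|\chi_\alpha x^{\beta-\alpha}\|_2\le1$, the same argument gives
$$|\hat M_{\alpha\beta}|\le L,\qquad|\hat M_{\alpha\beta}-M_{\alpha\beta}|\le L\rho.\tag{15}$$

*Step 4: reconstruction.* For a vector $v=(v_\alpha)$, let $N_i(v)=\sum_{\alpha:\alpha_i\ge1}|v_\alpha|$. Consider a matrix $U$ whose entries are bounded by $a$ and vanish unless $\alpha\le\beta$. Each $\beta$ dominates at most $2^D$ indices. Also, $\alpha\le\beta$ and $\alpha_i\ge1$ imply $\beta_i\ge1$. Therefore
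$$N_i(Uv)\le2^Da\,N_i(v).\tag{16}$$
The nonzero entries of $I-\hat M$ satisfy $|\alpha|<|\beta|$, so $(I-\hat M)^D=0$ and $\hat M^{-1}=\sum_{k=0}^{D-1}(I-\hat M)^k$. By (15) and (16), $N_i(\hat M^{-1}v)\le LN_i(v)$.

Let $\eta=L_1\Lambda^{D/2}\rho_b$. By (9), $\bar\kappa_\alpha=0$ whenever $\kappa_\alpha=0$, and $|\bar\kappa_\alpha-\kappa_\alpha|\le2\eta$ for all $\alpha$. By (5), at most $2^Ds$ indices with $\alpha_i\ge1$ have $\kappa_\alpha\ne0$. Thus $N_i(\bar\kappa-\kappa)\le2^{D+1}s\eta$.

Finally, $N_i(\theta)\le\Lambda$ and
$$\hat\theta-\theta=\hat M^{-1}\big[\bar\kappa-\kappa+(M-\hat M)\theta\big].$$
It follows that
$$|\partial_i\hat H-h_i|_1\le D\,N_i(\hat\theta-\theta)\le L(s\eta+\Lambda\rho),$$
which proves (10). ∎

### 8.3 Proofs of Theorems 3.1 and 3.2

*Proof of Theorem 3.1.* Take $g_i=0$ and $b=\Lambda$. Then $\rho_b\le2\Lambda\rho$, which is at most $c_0$ by the assumption on $n$. The result follows from (9) and (6). ∎

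*Proof of Theorem 3.2.* By the assumption on $n$, we may suppose that
$$10\Lambda\rho\le c_0,\qquad20L_2\,s\,\Lambda^{D/2}\rho\le1,\qquad n\ge4\sqrt\Lambda.\tag{17}$$
Let $k<K$. Then $2^k<\sqrt\Lambda$, so $b_k^2>\Lambda$ and $n_k\ge2^{-k-3}n$. Since $\log(p/\delta_k)\le(k+3)\log(p/\delta)$ and $k+3\le3\cdot2^k$,
$$\sqrt{\log(p/\delta_k)/n_k}\le5\cdot2^k\rho.$$
The quantity $\rho_b$ attached to step $k$ is therefore at most
$$\frac{2b_k^2}\Lambda\cdot5\cdot2^k\rho=10\,b_k\,\rho\le c_0.$$

Suppose that the initial guesses of step $k$ are within $b_k$ of the $h_i$. This is true for $k=0$. Apply Proposition 4.3 conditionally on the earlier subsamples. By (10) and (17), with conditional probability at least $1-\delta_k$, the next guesses are within
$$10L_2\,s\,\Lambda^{D/2}\rho\,b_k\le b_k/2=b_{k+1}$$
of the $h_i$.

By induction, with probability at least $1-\delta/2$, step $K$ starts within $b_K\le\sqrt\Lambda$ of the $h_i$. It uses at least $n/2$ observations and the level $\delta/2$. Its value of $\rho_b$ is thus at most $4\rho\le c_0$. A last application of Proposition 4.3, together with (6), gives both claims. ∎

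### 8.4 Proofs of the minimax results

Fix an integer $k\ge1$ and a number $0<a\le1/k$. For $J\subset\{D,\dots,p\}$ with $|J|=k$, define
$$H_\emptyset=\frac\Lambda4\sum_{i=1}^px_i^2+\sum_{i<D}x_i^D+\frac1k\sum_{j\ge D}x_j^D,\qquad F_J=a\,x_1\cdots x_{D-1}\sum_{j\in J}x_j,$$
and $H_J=H_\emptyset+F_J$. Let $P_\emptyset$ and $P_J$ be the corresponding laws.

**Lemma 8.2.** *If $\Lambda\ge\Lambda_0$, these energies belong to $\mathcal P(\Lambda,k+2)$, and*
$$\mathrm{KL}(P_J\,\|\,P_\emptyset)\le L_3\,a^2k\,\Lambda^{-D}.$$

*Proof.* Each variable appears in at most $k+2$ monomials. Also $|\partial_iH_J|_1\le\Lambda/2+D+1\le\Lambda$, and the same bound holds for $H_\emptyset$.

Put $W=\sum_{i<D}x_i^D+k^{-1}\sum_{j\in J}x_j^D$. The inequality between arithmetic and geometric means gives
$$|F_J|\le\frac{ak}DW\le\frac W2.$$
Let $\mu$ be the product of $\mathcal N(0,2/\Lambda)$ laws on the coordinates $\{1,\dots,D-1\}\cup J$. Under $P_J$, these coordinates have density $e^{-W-F_J}/Z_J$ with respect to $\mu$. Under $P_\emptyset$, their density is $e^{-W}/Z$.

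We have $\mathbb E_\mu F_J=0$ and $\mathbb E_\mu W\le L$. Jensen's inequality gives $Z_J,Z\ge c$, so both densities are bounded by $L$. The remaining coordinates are independent, and each has density at most $L$ with respect to $\mathcal N(0,2/\Lambda)$ by the same argument. Hence $\mathbb EX_i^{4D^2}\le L\Lambda^{-2D^2}\le1$ for $\Lambda\ge\Lambda_0$.

By symmetry, $\mathbb E_\emptyset F_J=0$, and so $\mathbb E_\emptyset e^{-F_J}\ge1$. We bound the Kullback–Leibler divergence by the $\chi^2$ divergence and use $e^{-u}-1+u\le u^2e^{|u|}/2$:
$$\mathrm{KL}(P_J\|P_\emptyset)\le\mathbb E_\emptyset e^{-2F_J}-1\le2\,\mathbb E_\emptyset[F_J^2e^{W}]=\frac2Z\,\mathbb E_\mu F_J^2=\frac2Z\,a^2k\Big(\frac2\Lambda\Big)^D.\qquad∎$$

We use two standard inequalities [21, Ch. 2]. Fano's inequality says that any test among $N$ laws $Q_j$ with $\mathrm{KL}(Q_j\|Q)\le\xi$ has maximal error probability at least $1-(\xi+\log2)/\log N$. The two-point inequality says that the two error probabilities of any test between $Q_1$ and $Q$ add up to at least $\frac12e^{-\mathrm{KL}(Q_1\|Q)}$.

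*Proof of Proposition 6.1.* Take $k=1$ and $a=\varepsilon$. Indices of degree $D$ are uncovered, so $H_\emptyset$ and the $N=p-D+1$ energies $H_{\{j\}}$ are $\varepsilon$-separated. Their structures are pairwise distinct. Put $\xi=nL_3\varepsilon^2\Lambda^{-D}$.

For $p\ge p_0$, Fano's inequality gives $\xi\ge\frac78\log N-\log2\ge\frac12\log p$. The two-point inequality gives $\xi\ge\log(1/(4\delta))\ge\frac13\log(1/\delta)$. Hence $5\xi\ge\log(p/\delta)$. ∎

*Proof of Proposition 6.3.* Take $k=s-2$ and $N=p-D+1$. For $p\ge p_0$, we have $N\ge4k$ and $\log(N/k)\ge\frac13\log p$. By the sparse Varshamov–Gilbert bound [14, Lemma 4.10], there is a family $\mathcal J$ of $k$-element subsets of $\{D,\dots,p\}$ such that
$$|J\triangle J'|>k/2\ \text{ for }J\ne J',\qquad\log|\mathcal J|\ge0.233\,k\log(N/k)\ge0.07\,k\log p.$$
Choose $a^2=c_2\Lambda^D\log p/n$ with $c_2\le1$. The assumption on $n$ gives $ak\le1$. If $c_2$ is small enough and $p_0$ is large enough, then
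$$nL_3a^2k\Lambda^{-D}+\log2\le\tfrac12\log|\mathcal J|.$$
Every test among the laws $P_J^{\otimes n}$, $J\in\mathcal J$, thus has maximal error probability at least $1/2$.

For $J\ne J'$, we have $|\partial_1H_J-\partial_1H_{J'}|_1=a|J\triangle J'|>ak/2$. An estimator with error at most $ak/4$ would therefore identify $J$. Since $k\ge s/3$, the result follows. ∎

## Appendix A

**Lemma A.1.** *Let $F$ be continuously differentiable, with $F$, $\partial_jF$ and $h_jF$ in $L^1(P)$. Then $\mathbb E[h_jF]=\mathbb E[\partial_jF]$.*

*Proof.* The function $Fe^{-H}$ and its $j$-th partial derivative are Lebesgue integrable. Both are therefore integrable on almost every line parallel to the $j$-th axis. On such a line the function tends to zero at both ends, so its derivative has integral zero. Fubini's theorem concludes. ∎

Under $(\mathbb H_2)$, this justifies (1) for all polynomials $\psi$ of degree at most $4D^2-D+1$.

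**Lemma A.2 (median of means, see [13]).** *Let $\hat m$ be a median of $V$ independent averages, each of $m$ independent copies of a square-integrable variable $Z$. Then*
$$\mathbb P\big(|\hat m-\mathbb EZ|>2\|Z\|_2/\sqrt m\big)\le e^{-V/8}.$$

*Proof.* By Chebyshev's inequality, each average exceeds this deviation with probability at most $1/4$. The median exceeds it only if at least half of the averages do. Hoeffding's inequality bounds the probability of that event by $e^{-V/8}$. ∎

## References

[1] J. Besag. Statistical analysis of non-lattice data. *The Statistician* 24, 1975.

[2] G. Bresler. Efficiently learning Ising models on arbitrary graphs. *STOC*, 2015.

[3] T. Cai, W. Liu and X. Luo. A constrained $\ell_1$ minimization approach to sparse precision matrix estimation. *J. Amer. Statist. Assoc.* 106, 2011.

[4] E. Candès and T. Tao. The Dantzig selector: statistical estimation when $p$ is much larger than $n$. *Ann. Statist.* 35, 2007.

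[5] V. Chernozhukov, D. Chetverikov, M. Demirer, E. Duflo, C. Hansen, W. Newey and J. Robins. Double/debiased machine learning for treatment and structural parameters. *Econometrics J.* 21, 2018.

[6] L. Hamilton, F. Koehler and A. Moitra. Information theoretic properties of Markov random fields, and their algorithmic applications. *NeurIPS*, 2017.

[7] A. Hyvärinen. Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* 6, 2005.

[8] M. Janzamin, H. Sedghi and A. Anandkumar. Score function features for discriminative learning: matrix and tensor framework. arXiv:1412.2863, 2014.

[9] A. Klivans and R. Meka. Learning graphical models using multiplicative weights. *FOCS*, 2017.

[10] F. Koehler, A. Heckett and A. Risteski. Statistical efficiency of score matching: the view from isoperimetry. *ICLR*, 2023.

[11] E. Levin and D. Lubinsky. *Orthogonal Polynomials for Exponential Weights*. Springer, 2001.

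[12] L. Lin, M. Drton and A. Shojaie. Estimation of high-dimensional graphical models using regularized score matching. *Electron. J. Stat.* 10, 2016.

[13] G. Lugosi and S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. *Found. Comput. Math.* 19, 2019.

[14] P. Massart. *Concentration Inequalities and Model Selection*. Lecture Notes in Mathematics 1896, Springer, 2007.

[15] S. Misra, M. Vuffray and A. Lokhov. Information theoretic optimal learning of Gaussian graphical models. *COLT*, 2020.

[16] C. Pabbaraju, D. Rohatgi, A. Sevekari, H. Lee, A. Moitra and A. Risteski. Provable benefits of score matching. *NeurIPS*, 2023.

[17] C. Ren, S. Misra, M. Vuffray and A. Lokhov. Learning continuous exponential families beyond Gaussian. arXiv:2102.09198, 2021.

[18] Z. Ren, T. Sun, C.-H. Zhang and H. Zhou. Asymptotic normality and optimalities in estimation of large Gaussian graphical models. *Ann. Statist.* 43, 2015.

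[19] A. Shah, D. Shah and G. Wornell. On learning continuous pairwise Markov random fields. *AISTATS*, 2021.

[20] D. Smedira, A. Jayakumar, S. Misra, M. Vuffray and A. Lokhov. Finite sample bounds for learning with score matching. arXiv:2605.14168, 2026.

[21] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[22] M. Vuffray, S. Misra and A. Lokhov. Efficient learning of discrete graphical models. *NeurIPS*, 2020.

[23] E. Yang, P. Ravikumar, G. Allen and Z. Liu. Graphical models via univariate exponential family distributions. *J. Mach. Learn. Res.* 16, 2015.

[24] M. Yu, V. Gupta and M. Kolar. Simultaneous inference for pairwise graphical models with generalized score matching. *J. Mach. Learn. Res.* 21, 2020.
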